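\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb{P}}

\title{A short proof that large out-degrees force all grounded trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented tree is grounded if its vertices of in-degree at least $2$ all have the same height. Hons, Klimo\v{s}ov\'a, Kucheriya, Mik\v{s}an\'ik, Tkadlec and Tyomkyn proved that each tree in a wide class of grounded trees appears in every finite digraph of sufficiently large minimum out-degree. Christoph and Steiner extended this to all grounded trees. We give a short, self-contained proof of both results, which shows that minimum out-degree $2t^2$ suffices for a tree on $t$ vertices.

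The proof consists of one random walk, one deletion process and a greedy embedding. The random walk alone shows that minimum out-degree $k^2\ell$ forces the $(k-1)$-subdivision of the in-star with $\ell$ leaves.
\end{abstract}

\section{Introduction}\label{sec:intro}

Several well-known problems on digraphs ask what a large minimum out-degree can guarantee. The Caccetta--H\"aggkvist conjecture~\cite{CH} concerns short directed cycles, and a conjecture of Mader~\cite{Mader} concerns subdivisions of transitive tournaments. In the direction of the latter, Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'e~\cite{ACHLMT} showed that large minimum out-degree forces a subdivision of any given in-arborescence. A recurring obstacle in such problems is that the hypothesis says nothing about the in-degree of a given vertex, so a partial embedding cannot in general be extended against the direction of the edges.

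Hons, Klimo\v{s}ov\'a, Kucheriya, Mik\v{s}an\'ik, Tkadlec and Tyomkyn~\cite{HKKMTT} asked which digraphs are forced as subgraphs. They observed that the question reduces to oriented trees, and introduced the next two notions.

\begin{definition}
We call an oriented tree $T$ \emph{$\delta^+$-enforcible} if, for some integer $d$, all digraphs of minimum out-degree at least $d$ have a subgraph isomorphic to $T$.
\end{definition}

\noindent
Up to an additive constant, an oriented tree $T$ has exactly one \emph{height function}, that is, a map $h_T\colon V(T)\to\mathbb{Z}$ which increases by $1$ along every edge. Let $U(T)$ be the set of vertices of $T$ with in-degree at least $2$.

\begin{definition}
We call an oriented tree $T$ \emph{grounded} if $h_T$ is constant on $U(T)$.
\end{definition}

\noindent
Hons et al.\ proved that only grounded trees can be $\delta^+$-enforcible, and posed the converse as the KAMAK tree conjecture. Their main result is the following case of it.

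\begin{theorem}[{\cite[Theorem~1.5]{HKKMTT}}]\label{thm:hons}
If $T$ is a grounded tree in which the smallest subtree containing $U(T)$ is an out-arborescence, then $T$ is $\delta^+$-enforcible.
\end{theorem}

\noindent
Their proof reduces the problem to a universal family of trees and analyses a lexicographically ordered partition of the host digraph. It takes as an input the existence of large subdivided in-stars, which comes from the theorem of Aboulker et al. Christoph and Steiner~\cite{CS} then proved the whole conjecture. They work with a structured class of `broom digraphs', which they thin out by means of the Lov\'asz local lemma and clean up by Ramsey-type arguments.

In this paper we give a short proof of the whole conjecture, and so of Theorem~\ref{thm:hons}, that uses no earlier results. It also gives a polynomial bound on the out-degree, which to our knowledge is new.

\begin{theorem}\label{thm:main}
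Let $k\geq 1$, and let $T$ be a grounded tree on $t$ vertices whose height function takes at most $k+1$ values. Then every digraph $G$ with $\delta^+(G)\geq 2kt$ contains $T$ as a subgraph. In particular, $\delta^+(G)\geq 2t^2$ suffices for every grounded tree on $t$ vertices.
\end{theorem}

\noindent
The complete digraph on $t-1$ vertices shows that out-degree $t-1$ is necessary, so the bound is tight up to a factor of $O(k)$. We do not know whether a bound linear in $t$ holds for all grounded trees.

Let $S^-_{k,\ell}$ be the tree formed by $\ell$ directed paths of length $k$, called \emph{rays}, which end at a common \emph{centre} and are otherwise disjoint. The giant spider conjecture of~\cite{HKKMTT} predicts for digraphs that $\delta^+(G)\geq k\ell$ forces $S^-_{k,\ell}$. Gutowski and Kucheriya~\cite{GK} confirmed this for $k=2$. For general $k$, the proof in~\cite{ACHLMT} requires out-degree at least $\ell^{k!}$, as noted in~\cite{HKKMTT}. One step of our argument comes within a factor of $k$ of the conjectured bound.

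\begin{theorem}\label{thm:spider}
For all $k,\ell\geq 1$, every digraph $G$ with $\delta^+(G)\geq k^2\ell$ contains $S^-_{k,\ell}$ as a subgraph.
\end{theorem}

\noindent
Our proof has two ingredients. First, the vertex visited most often by a suitable random walk is a `hub': it is the end of a directed path of length $k$ avoiding any given small set of other vertices. Second, a deletion process yields sets $W_0,\dots,W_k$, where $W_0$ consists of hubs, such that we can move forwards from $W_i$ to $W_{i-1}$, and backwards from $W_0$ through $W_1,\dots,W_k$. These are the only moves needed to embed a grounded tree.

Some of the ideas have precedents. The sets $W_i$ are modelled on the sets $\Gamma(i)$ of~\cite[Section~3]{HKKMTT}. From there we also take the idea of using a vertex property that is guaranteed by large out-degree and preserved by adding edges. Condition~\ref{it:back} of Lemma~\ref{lem:layers} is a one-sided relative of the `typed' condition of~\cite{CS}. The deletion process adapts the standard way of finding a subgraph of large minimum degree in a graph of large average degree. Self-avoiding random walks have been used to find long cycles in digraphs by Knierim, Larcher, Martinsson and Noever~\cite{KLMN}.

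In Section~\ref{sec:embedding} we prove Theorem~\ref{thm:main}, assuming that hubs exist. Section~\ref{sec:hubs} proves that they do, and deduces Theorem~\ref{thm:spider}.

\paragraph*{Notation.} Digraphs are finite and non-empty, with no loops or parallel edges; two opposite edges are allowed. We write $(u,v)$ for an edge from $u$ to $v$, and $\delta^+(G)$ for the minimum out-degree of $G$. The vertices of a path are distinct, and its \emph{length} is its number of edges. An \emph{out-arborescence} (\emph{in-arborescence}) is a rooted tree with every edge directed away from (towards) the root. An \emph{embedding} is an injective map on vertices that sends edges to edges, respecting their directions.

\section{Embedding grounded trees}\label{sec:embedding}

In this section we prove Theorem~\ref{thm:main}. Fix integers $k,t\geq 1$.

\begin{definition}\label{def:hub}
A vertex $v$ of a digraph $H$ is a \emph{hub} of $H$ if, for every $X\subseteq V(H)\setminus\{v\}$ with $|X|<t$, some directed path of length $k$ in $H$ ends at $v$ and avoids $X$.
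\end{definition}

\noindent
Deleting edges cannot create new hubs. We need just one further fact about them, which is proved in Section~\ref{sec:hubs}.

\begin{proposition}\label{prop:hub}
Every digraph $H$ with $\delta^+(H)\geq kt$ has a hub.
\end{proposition}

\noindent
The next lemma provides the sets that will host the levels of the tree. These sets may overlap.

\begin{lemma}\label{lem:layers}
Let $G=(V,E)$ be a digraph with $\delta^+(G)\geq 2kt$. Then there are a spanning subgraph $H$ of $G$ and sets $W_0,\dots,W_k\subseteq V$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
    \item\label{it:hub} $W_0$ is the set of hubs of $H$, and $W_0\neq\emptyset$;
    \item\label{it:back} for $1\leq i\leq k$, every edge of $H$ that ends in $W_{i-1}$ starts in $W_i$;
    \item\label{it:forward} for $1\leq i\leq k$, every vertex of $W_i$ has, in $G$, at least $t$ out-neighbours in $W_{i-1}$.
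\end{enumerate}
\end{lemma}

\begin{proof}
Start with $H=G$ and $W_1=\dots=W_k=V$. At all times, let $W_0$ be the set of hubs of the current digraph $H$. Repeat the following step for as long as possible.
\begin{quote}
Choose $1\leq i\leq k$ and a vertex $u\in W_i$ that has, in $G$, fewer than $t$ out-neighbours in $W_{i-1}$. Remove $u$ from $W_i$, and delete from $H$ all edges from $u$ to $W_{i-1}$.
\end{quote}
Each step decreases $|W_1|+\dots+|W_k|$, so the process stops, and then~\ref{it:forward} holds.

When a vertex leaves $W_i$, where $i\geq 1$, it loses all its edges to $W_{i-1}$. None of the sets $W_0,\dots,W_k$ ever gains a vertex, so it has no edge of $H$ to $W_{i-1}$ at the end either. This proves~\ref{it:back}.

Finally, each vertex is chosen at most $k$ times, and loses fewer than $t$ outgoing edges each time. Hence the final digraph satisfies $\delta^+(H)\geq 2kt-kt=kt$, and Proposition~\ref{prop:hub} gives~\ref{it:hub}.
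\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pick a vertex $r$ of $T$, taking $r\in U(T)$ if $U(T)\neq\emptyset$, and define the \emph{level} of $x\in V(T)$ as $\lambda(x)=h_T(r)-h_T(x)$. The level drops by $1$ along every edge. The values of $h_T$ are consecutive integers, so all levels are at most $k$. Since $T$ is grounded, every vertex of non-zero level has at most one in-neighbour.

Let $H$ and $W_0,\dots,W_k$ be given by Lemma~\ref{lem:layers}, and put $W_i=V(G)$ for $i<0$. As $\delta^+(G)\geq t$, property~\ref{it:forward} now holds for all integers $i\leq k$. Let $S$ be a maximal subtree of $T$ containing $r$ such that
\begin{enumerate}[label=(\alph*)]
    \item\label{it:emb} there is an embedding $\phi$ of $S$ in $G$ with $\phi(x)\in W_{\lambda(x)}$ for all $x\in V(S)$;
    \item\label{it:closed} if $x\in V(S)$ and $\lambda(x)\neq 0$, then every in-neighbour of $x$ in $T$ belongs to $S$.
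\end{enumerate}
Such a subtree exists, since by~\ref{it:hub} the single vertex $r$ satisfies both conditions. Suppose that $S\neq T$. Then $|V(S)|<t$, and some $x\in V(S)$ is adjacent in $T$ to some $y\notin V(S)$.

\medskip\noindent
\emph{Case 1: $(x,y)\in E(T)$.} By~\ref{it:forward}, $\phi(x)$ has an out-neighbour in $W_{\lambda(x)-1}=W_{\lambda(y)}$ that is not in $\phi(V(S))$. Add $y$ to $S$ and map it to this vertex. If $\lambda(y)\neq 0$, then $x$ is the only in-neighbour of $y$. So both~\ref{it:emb} and~\ref{it:closed} are preserved.

\medskip\noindent
\emph{Case 2: $(y,x)\in E(T)$.} By~\ref{it:closed}, $\lambda(x)=0$. Starting from $y_1=y$, follow edges of $T$ backwards until a vertex $y_j$ of in-degree $0$ is reached. This gives a directed path $y_j\dots y_1x$ with $\lambda(y_i)=i$, so $j\leq k$. No $y_i$ lies in $S$, because the edge $(y,x)$ separates $y_i$ from $S$ in $T$.

By~\ref{it:hub}, $\phi(x)$ is a hub of $H$, so $H$ has a directed path $v_k\dots v_1\phi(x)$ avoiding $\phi(V(S))\setminus\{\phi(x)\}$. Repeated use of~\ref{it:back} gives $v_i\in W_i$ for $1\leq i\leq k$. Add $y_1,\dots,y_j$ to $S$ and map each $y_i$ to $v_i$. This preserves~\ref{it:emb}. It also preserves~\ref{it:closed}, since $y_j$ has no in-neighbour, and for $i<j$ the only in-neighbour of $y_i$ is $y_{i+1}$.

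\medskip\noindent
Both cases contradict the maximality of $S$. Hence $S=T$, and $\phi$ embeds $T$ in $G$. The last assertion of the theorem follows by taking $k=t$.
\end{proof}

\section{Hubs exist}\label{sec:hubs}

In this section we prove Proposition~\ref{prop:hub} and Theorem~\ref{thm:spider}. The idea is that if a small set $X$ meets all paths of length $k$ into $v$, then a random walk visits some vertex of $X$ more often than it visits $v$.

\begin{proof}[Proof of Proposition~\ref{prop:hub}]
Let $V=V(H)$, $D=k(t-1)+1$ and $N=D|V|$. Define a random walk $x_0,\dots,x_N$ in $H$ as follows. Fix $x_0$ arbitrarily. For $i\geq 1$, choose $x_i$ uniformly among the out-neighbours of $x_{i-1}$ other than $x_{i-k},\dots,x_{i-2}$, ignoring negative indices. Then any $k+1$ consecutive terms form a directed path. Moreover, whatever the history, there are at least $kt-(k-1)=D$ choices for $x_i$. Therefore
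\begin{equation}\label{eq:step}
    \Prob(x_{i-j}=u \text{ and } x_i=v)\leq \frac{1}{D}\,\Prob(x_{i-j}=u)
    \qquad\text{for all $u,v\in V$ and $1\leq j\leq i\leq N$.}
\end{equation}

Let $\mu(u)=\sum_{i=0}^N\Prob(x_i=u)$ be the expected number of visits to $u$, and let $v$ be a vertex maximising $\mu$. The values of $\mu$ sum to $N+1>D|V|$, so $\mu(v)>D$. We claim that $v$ is a hub.

If not, then some $X\subseteq V\setminus\{v\}$ with $|X|\leq t-1$ meets every directed path of length $k$ ending at $v$. Thus, if $i\geq k$ and $x_i=v$, then one of $x_{i-k},\dots,x_{i-1}$ lies in $X$. By the union bound and~\eqref{eq:step},
\[
    \Prob(x_i=v)\leq \frac{1}{D}\sum_{u\in X}\sum_{j=1}^{k}\Prob(x_{i-j}=u)
    \qquad\text{for $k\leq i\leq N$.}
\]
Sum this over $i$. Since $v$ occurs at most once among $x_0,\dots,x_{k-1}$, we get
\[
    \mu(v)\leq 1+\frac{k}{D}\sum_{u\in X}\mu(u)\leq 1+\frac{k(t-1)}{D}\,\mu(v)=1+\Bigl(1-\frac{1}{D}\Bigr)\mu(v).
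\]
This says that $\mu(v)\leq D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spider}]
Apply Proposition~\ref{prop:hub} with $t=k\ell$ to find a hub $v$ of $G$. Choose $\ell$ rays ending at $v$, one at a time. At each step the earlier rays contain at most $k(\ell-1)<t$ vertices other than $v$, so the next ray can be chosen to avoid them.
\end{proof}

\end{document}
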